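# Causal and homogeneous trees with prescribed degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In solvable models, causal (growing) trees are more compact than homogeneous ones. We prove a quantitative form of this effect for every degree sequence. At every size, the distance from the root is stochastically smaller in a causal tree than in a homogeneous tree with the same degrees. For a causal tree with $N$ nodes, $\ell$ leaves and at most $\Delta$ daughters per node, with $\Delta$ attained, the average distance between nodes lies between $2\ln(\ell/\Delta)$ and $4\ln(\ell/\Delta)$, up to an error of order $N/\ell$. To the same accuracy it lies between $2$ and $8$ times the logarithm of the homogeneous average distance. All four constants are optimal. Causality shortens distances by an unbounded factor exactly when the tree has no singular node.

## Introduction

Two random networks with the same node degrees need not have the same geometry. Much depends on the ensemble from which they are drawn, and rooted trees give the clearest example. In a *homogeneous* ensemble the nodes may be labelled by $1,\dots,N$ in any way. In a *causal* ensemble the labels must increase away from the root, as they do when they record the order of attachment. Białas, Burda and Wacław [1] compared the two for uniform and for scale-free weights. They found that the average distance grows like $\ln N$ for causal trees and typically like a power of $N$ for homogeneous trees, even when the limiting degree distributions agree.

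The results on the causal side concern a fixed model in the limit $N\to\infty$. Białas, Burda, Jurkiewicz and Krzywicki [2] treated the linear attachment kernels of [3] and argued heuristically that the logarithm is generic. In combinatorics causal trees are called increasing trees [4]. For fixed weights which allow only bounded degrees, Panholzer and Prodinger [5] proved Gaussian limit laws for depths and distances. Much more is known on the homogeneous side, where there are scaling limits for prescribed degrees [6] and bounds valid for every degree sequence [7, 8]. We know of no counterpart of these bounds for causal trees, and no comparison of the two ensembles at that level of generality.

Here we fix the degrees completely. As in [1], the trees are planted, so a node $v$ of degree $q$ has $d(v)=q-1$ daughters and $\sum_v d(v)=N-1$. The homogeneous tree is uniform among labelled rooted trees with the given multiset of degrees. The causal tree is uniform among those whose labelling is causal. Every weighted ensemble of [1] is a mixture of such ensembles.

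Let $\ell$ be the number of leaves and $M_k$ the number of nodes with at least $k$ daughters. Put
$$\Delta=\max_v d(v),\qquad \Lambda=\ln(\ell/\Delta).$$
We exclude the path, so $2\le\Delta\le\ell$. For independent uniform nodes $a,b$, let $r_a$ be the distance of $a$ from the root (its depth), $r_{ab}$ the distance between $a$ and $b$, and $\langle r\rangle=\mathbb E\,r_{ab}$. The subscripts $c$ and $h$ denote the ensemble. The letter $C$ stands for an absolute constant which may change from line to line.

We shall prove the following for **every** $N$ and **every** degree sequence. First,
$$\mathbb P_c(r_a\ge k)\le \mathbb P_h(r_a\ge k)\qquad\text{for all }k. \tag{1}$$
Second,
$$\frac{2\Delta}{\Delta-1}\,\Lambda-C\frac N\ell\;\le\;\langle r\rangle_c\;\le\;4\Lambda+C\frac N\ell , \tag{2}$$
$$\langle r\rangle_c\le\frac{2k}{k-1}\,\Lambda+C\frac N{M_k}\qquad(2\le k\le\Delta). \tag{3}$$
Third, causality replaces the average distance by its logarithm:
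$$2\ln\langle r\rangle_h-C\frac N\ell\;\le\;\langle r\rangle_c\;\le\;8\ln\langle r\rangle_h+C\frac N\ell . \tag{4}$$
No limiting distribution or regularity of the tail is assumed. The equations for the partition function used in [1, 2] are replaced by a direct study of the order in which the nodes are born.

## Causal versus homogeneous trees

We need both ensembles for forests as well as for trees. Let $R$ be a set of $m$ distinguishable nodes with $\sum_{v\in R}d(v)=m-S_0$, where $S_0\ge1$. Give each node $d(v)$ numbered slots, and add $S_0$ initial slots. A forest is a way of putting one node in each slot without forming a cycle. Nodes in the initial slots have depth zero. A tree corresponds to the full node set $R=V$ and to $S_0=1$, the initial slot being the stem.

Let us begin with the homogeneous forest, which is uniform. By the cycle lemma there are $S_0(m-1)!$ forests (see [7, Section 3]). Let $e_k(R)$ be the $k$-th elementary symmetric polynomial of the numbers $d(v)$. For a uniform node and $0\le k<m$,
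$$\mathbb P_h(\text{depth}\ge k)=\bar e_k(R):=e_k(R)\Big/\binom mk . \tag{5}$$
This is a form of the size-biased description of ancestral lines in [6, 7].

To derive it, count forests with a marked node of depth at least $k$. The first $k$ nodes on the path from a root to the marked node, together with the slots used by the path, can be chosen in $S_0\,k!\,e_k(R)$ ways. They leave some number $S$ of free slots, which the other nodes fill in $S(m-k-1)!$ ways. The tree in the slot where the path continues has on average $(m-k)/S$ nodes. The count is therefore $S_0\,k!\,e_k(R)(m-k)!$, and division by $S_0\,m!$ gives (5).

Write $\bar e_k^{\,v}=\bar e_k(R\setminus v)$. We shall use the identity
$$m\,\bar e_k=(m-k)\,\bar e_k^{\,v}+k\,d(v)\,\bar e_{k-1}^{\,v} \tag{6}$$
and Maclaurin's inequality $\bar e_k\le\bar e_1^{\,k}$ [10].

The two-point function of the homogeneous tree follows from (5). Regard the free end of the stem as an extra leaf $z$. Seen from a node $a\in V$, the other $N$ nodes form a homogeneous forest with $d(a)+1$ initial slots. On average $Ne_k(V\setminus a)/\binom Nk$ of them lie at distance greater than $k$ from $a$. The sum over $a$ is $N(N-k)\bar e_k(V)$, and the pairs $(a,z)$ account for $N\bar e_k(V)$ of it. Hence
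$$\mathbb P_h(r_{ab}>k)=\Big(1-\frac{k+1}N\Big)\,\bar e_k(V).$$
With $\sigma^2=\sum_v d(v)(d(v)-1)\le\Delta\ell$, this yields
$$\frac N{24\sigma}\le\langle r\rangle_h\le\frac{4N}\Delta . \tag{7}$$

For the upper bound, apply (6) to a node with $\Delta$ daughters. With $\mu=1-\Delta/(N-1)$ we get $\bar e_k\le\mu^k+k\mu^{k-1}\Delta/N$. Thus the mean depth is at most $2N/\Delta$, and $r_{ab}\le r_a+r_b$.

For the lower bound, $\bar e_k/(1-k/N)$ is the probability that $k$ of the $N-1$ non-initial slots, drawn without replacement, belong to different nodes. This is at least $1-\binom k2\sigma^2/((N-1)(N-2))$. Since $N\ge3$ and $\sigma^2\ge2$, it follows that $\mathbb P_h(r_{ab}>k)\ge1/8$ for $0\le k\le N/(3\sigma)$.

Let us now turn to causal forests. A *history* lists the nodes in an order $\pi=(v_1,\dots,v_m)$ and puts each in turn into a free slot. Write $d_j=d(v_j)$. After step $j$ the number of free slots is
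$$S_j=S_0+\sum_{i\le j}(d_i-1).$$
The order is admissible if $S_j\ge1$ for all $j<m$. The causal forest is the result of a uniform history. For trees this is the ensemble defined above, since every causal tree with the given degrees comes from the same number of histories. An admissible order has probability
$$P(\pi)\propto W(\pi)=\prod_{j=1}^{m-1}S_j , \tag{8}$$
and given the order each node takes a uniform free slot.

Let $F_j$ be the forest formed by $v_{j+1},\dots,v_m$. Given the first $j$ steps, it is a causal forest with $S_j$ initial slots. Given $\pi$ and $F_j$, its $S_j$ trees are assigned to the free slots uniformly. Consequently
$$\mathbb P(v_j\text{ is an ancestor of }v_i\mid\pi,F_j)=d_j/S_j\qquad(i>j). \tag{9}$$
In particular, for fixed $i$ and $\pi$ these events are independent. This backward description is the analogue of the growth-coalescent construction of Bellin, Blanc-Renaudie, Kammerer and Kortchemski [9]. There the sequence of steps is given in advance, whereas here the main task is to control the random order (8).

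We now prove (1) for all forests, in the form $\mathbb P_c(\text{depth}\ge k)\le\bar e_k(R)$, by induction on $m$. We may assume that $1\le k<m$ and $\bar e_k>0$, since otherwise either $k=0$ or no node has depth $k$. Put $s=S_0-1$ and $\bar d=(m-1-s)/m$, and define $\rho$ by
$$\mathbb P_c(v_1=v)=\rho(v)\,(s+d(v)),$$
with $\rho(v)=0$ if $s+d(v)=0$.

The function $\rho(v)$ is nondecreasing in $d(v)$. Indeed, it is proportional to the sum of $\prod_{j=2}^{m-1}S_j$ over admissible orders which start with $v$. If $d(u)\le d(v)$, exchanging $u$ and $v$ in an order which starts with $u$ decreases no $S_j$.

Given $v_1=v$, any other node hangs below $v$ with probability $d(v)/(s+d(v))$, independently of its depth in $F_1$. The induction hypothesis gives
$$m\,\mathbb P_c(\text{depth}\ge k)\le(m-1)\sum_v\rho(v)\big[s\,\bar e_k^{\,v}+d(v)\,\bar e_{k-1}^{\,v}\big].$$
Put $x(v)=d(v)\bar e_{k-1}^{\,v}/\bar e_k$. Then $\sum_vx(v)=m$, and (6) reads $\bar e_k^{\,v}/\bar e_k=1-k(x(v)-1)/(m-k)$. Subtracting $m\bar e_k=m\bar e_k\sum_v\rho(v)(s+d(v))$, we obtain
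$$\frac m{\bar e_k}\big[\mathbb P_c(\text{depth}\ge k)-\bar e_k\big]\le\sum_v\rho(v)\big[\lambda\,(x(v)-1)-m\,(d(v)-\bar d)\big], \tag{10}$$
where
$$\lambda=(m-1)\Big(1-\frac{sk}{m-k}\Big)\le m-1-s=m\bar d .$$

Both $\bar e_k^{\,v}$ and $\bar e_{k-1}^{\,v}$ are nonincreasing in $d(v)$. By (6), $x(v)$ is therefore nondecreasing, and Chebyshev's sum inequality [10] gives $\sum_v\rho(v)(x(v)-1)\ge0$. So the right-hand side of (10) can only grow when $\lambda$ is replaced by $m\bar d$. It then becomes
$$m\sum_v d(v)\,\rho(v)\Big[\frac{\bar d\;\bar e_{k-1}^{\,v}}{\bar e_k}-1\Big].$$
The bracket is nonincreasing in $d(v)$ and has mean zero under the weights $d(v)$. Chebyshev's inequality with these weights shows that the sum is nonpositive. This proves (1).

By Maclaurin's inequality, every causal forest thus satisfies
$$\mathbb P_c(\text{depth}\ge k)\le(1-S_0/m)^k,\qquad \mathbb E_c\,\text{depth}\le m/S_0 . \tag{11}$$

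One cannot simply replace $r_a$ by $r_{ab}$ in (1). For $d=(2,1,0,0)$ one finds $\langle r\rangle_c=39/32$ and $\langle r\rangle_h=29/24$, which is slightly smaller. Distances between nodes need a separate treatment.

## Average distance

In this section the tree is causal, so $S_0=1$ and $S_j\le\ell$. We first establish four properties of the order (8). Three of them use switchings, a standard device for graphs with given degrees: we modify the order and compare the weights.

**The number of free slots is usually comparable to $\ell$.** Arrange the nodes by decreasing degree and let $n=M_2$. By concavity $S_j\ge j\ell/n$ for $j\le n$. The walk then stays at $\ell$ and finally descends through $\ell-1,\dots,1$. Since $n!\ge(n/e)^n$ and $(\ell-1)!\ge(\ell/e)^{\ell-1}$, this order has $W\ge(\ell/e)^{N-1}$.

The weight depends only on the word $(d_1,\dots,d_N)$. There are at most $\binom{2N-2}{N-1}\le4^{N-1}$ words, and each represents equally many orders. Hence
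$$\mathbb P\big(W\le(t\ell)^{N-1}\big)\le(4et)^{N-1}\qquad(t>0). \tag{12}$$
Integrating this tail bound gives
$$\frac1N\sum_{j=0}^{N-1}\mathbb E\ln(\ell/S_j)\le C . \tag{13}$$

Put $\varepsilon=(8e)^{-2}$, and call a position $j\in\{1,\dots,N-1\}$ *wide* if $S_j\ge\varepsilon\ell$. Call the order *good* if at least half of these positions are wide. By (12) with $t=\sqrt\varepsilon$, it fails to be good with probability at most $2^{1-N}$.

Let $\tau$ be the first wide position, or $N-1$ if there is none. Applying (9) and (11) to the forest $F_\tau$, we get
$$\mathbb E\sum_{\tau<j<N}\frac{N-j}N\,\frac{d_j}{S_j}\le\frac N{\varepsilon\ell}. \tag{14}$$

**Nodes which do not branch are rarely born early.** We claim that
$$B:=\sum_{j\le\tau,\ d_j\le1}\frac1{S_j}\qquad\text{satisfies}\qquad\mathbb EB\le C\frac N\ell . \tag{15}$$
The term $j=\tau$ and the orders which are not good contribute at most a constant. Take a good order $\pi$, a position $j<\tau$ with $d_j\le1$, and a wide position $i$. Move $v_j$ to position $i$, shifting the intermediate nodes one step earlier.

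The new order $\pi'$ has $S'_l\ge S_{l+1}$ for $j\le l<i$, and the other values are unchanged. Thus
$$P(\pi')\ge P(\pi)\,S_i/S_j\ge P(\pi)\,\varepsilon\ell/S_j .$$
The map $(\pi,j,i)\mapsto(\pi',j,i)$ is injective. Summing over all triples gives at most $N(N-1)/2$ on the left, and there are at least $(N-1)/2$ choices of $i$. So these terms contribute at most $N/(\varepsilon\ell)$ to $\mathbb EB$.

**The root has a degree comparable to the largest one.** We claim that
$$\mathbb P(d_1\le\delta\Delta)\le4000\,\delta\quad(0<\delta\le\tfrac1{20}),\qquad\text{and hence}\qquad\mathbb E\ln(\Delta/d_1)\le C. \tag{16}$$
Call a node *big* if it has at least $\Delta/10$ daughters. Let $d_1\le\delta\Delta$. Exchanging $v_1$ with a big node $v_i$ multiplies the weight by
$$G_i=\frac{d_i}{d_1}\prod_{l=2}^{i-1}\Big(1+\frac{d_i-d_1}{S_l}\Big).$$
Note that $S_l\le d_1+\dots+d_l$. There are two cases.

Suppose that for some $n$ at least $n/10$ of the first $n$ nodes are big. Since $S_l\le l\Delta$, each factor of the product is at least $1+1/(20l)\ge(1+1/l)^{1/20}$. Hence $G_i\ge i^{1/20}/(20\delta)$ for every big $v_i$, and
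$$\sum_{i:\ v_i\text{ big}}G_i\,i^{-21/20}\ge\frac1{200\,\delta}. \tag{17}$$

Otherwise $S_l\le l\Delta/5$ for all $l$. If $d_i=\Delta$, each factor is then at least $1+3/l\ge(1+1/l)^2$. Hence $G_i\ge i^2/(4\delta)$, and (17) holds again.

For fixed $i$ the exchange is injective. Therefore $\sum_\pi P(\pi)G_i\le1$, the sum being over the orders to which it applies. Summing (17) against $P(\pi)$ and using $\sum_{i\ge2}i^{-21/20}\le20$, we obtain (16).

**Nodes with smaller degree rarely precede nodes with larger degree.** For every position $i$,
$$\mathbb E\sum_{j<i,\ d_j<d_i}\frac1{S_j}\le1 . \tag{18}$$
Exchange $v_j$ and $v_i$. The new order has $S'_l\ge S_l+1$ for $j\le l<i$, so
$$\frac{P(\pi)}{S_j}\le P(\pi')\,\frac1{S'_j}\prod_{l=j+1}^{i-1}\Big(1-\frac1{S'_l}\Big).$$
The pair $(\pi',j)$ determines $\pi$. For fixed $\pi'$ the sum over $j$ on the right telescopes to at most $P(\pi')$, which proves (18).

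Let us now derive the upper bounds. For every $k\ge2$ we have
$$d\le\frac k{k-1}\big(d-1+\mathbf 1_{d<k}\big),\qquad \frac{d_l-1}{S_l}=1-\frac{S_{l-1}}{S_l}\le\ln\frac{S_l}{S_{l-1}} .$$
Hence, for $1\le i\le j<N$,
$$\sum_{l=i+1}^j\frac{d_l}{S_l}\le\frac k{k-1}\Big[\ln\frac{S_j}{S_i}+\sum_{l=i+1}^j\frac{\mathbf 1_{d_l<k}}{S_l}\Big]. \tag{19}$$
Put $A=\sum_{j\le\tau}d_j/S_j$. By (9) and (14),
$$\langle r\rangle_c\le2\,\mathbb E\,r_a=2\,\mathbb E\sum_{j<N}\frac{N-j}N\,\frac{d_j}{S_j}\le2\,\mathbb EA+C\frac N\ell . \tag{20}$$
Since $S_1=d_1$, inequality (19) with $k=2$ gives $A\le1+2\ln(\ell/d_1)+2B$. By (15) and (16), $\mathbb EA\le2\Lambda+CN/\ell$. This proves the upper bound in (2).

To prove (3), let $\kappa$ be the first position by which at least half of the $M_k$ nodes with $d\ge k$ have been placed. Put $B_k=\sum_{j\le\kappa}\mathbf 1_{d_j<k}/S_j$. Every node counted in $B_k$ precedes at least $M_k/2$ nodes of larger degree. Summing (18) over $i$ thus gives $\mathbb EB_k\le2N/M_k$.

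Next let $U_j=1+\sum_{i\le j}(d_i-1)_+\ge S_j$. The ratio $U_j/S_j$ increases only at leaves, where it is multiplied by $1+1/S_j$. If $\kappa<\tau$, it follows that $S_\kappa\ge e^{-B}U_\kappa\ge e^{-B}M_k/2$. Apply (19) with the given $k$ up to $\min(\kappa,\tau)$, and with $k=2$ from there to $\tau$:
$$A\le1+\frac k{k-1}\Big[\ln\frac\ell{d_1}+B_k\Big]+2\ln\frac{2\ell}{M_k}+4B .$$
Since $M_k\le\ell\le N$, taking expectations and using (20) gives (3).

The same estimates bound the diameter. Given $\pi$, the number $Y$ of ancestors of a fixed node among $v_1,\dots,v_\tau$ satisfies $\mathbb E\,2^Y\le e^A$, by (9). Its maximum over all nodes therefore has mean at most $(A+\ln N)/\ln2$. By (11), the expected number of nodes at depth at least $k$ in $F_\tau$ is at most $Ne^{-k\varepsilon\ell/N}$. Together these show that the mean diameter is at most $C(N/\ell)\ln N$.

It remains to prove the lower bound in (2). We identify nodes with their positions. Let $K$ be the youngest common ancestor of $a$ and $b$, which may be one of them, so that $r_{ab}=r_{aK}+r_{bK}$. For $j<a$, the event $K\le j$ is determined by $\pi$, $a$, $b$ and $F_j$: it says that $b$ is not in the tree of $F_j$ which contains $a$. By (9),
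$$r_{aK}-H,\qquad\text{where}\quad H=\sum_{j=K}^{a-1}\frac{d_j}{S_j},$$
is a sum of martingale differences as $j$ decreases, each a centred indicator. Thus
$$\mathbb E\,r_{aK}=\mathbb EH,\qquad\mathbb E(r_{aK}-H)^2\le\mathbb E\,r_{aK}. \tag{21}$$

Put $\phi(y)=\ln(1+y/\Delta)$. Then
$$\frac{d_j}{S_j}\ge\frac\Delta{\Delta-1}\big[\phi(S_j)-\phi(S_{j-1})\big].$$
For $d_j=0$ the bracket is negative. For $d_j\ge1$ it is at most $(d_j-1)/(S_{j-1}+\Delta)\le(d_j-1)/S_j$, and $d_j\le\Delta$. Summing over $j$, we get
$$H\ge\frac\Delta{\Delta-1}(\Lambda-X),\qquad X=\ln\frac\ell{S_{a-1}}+\phi(S_{K-1})\ge0. \tag{22}$$
It is enough to show that $\mathbb EX\le CN/\ell$. The first term of $X$ is controlled by (13). We split the expectation of the second according to the value of $K$.

The event $K\in\{a,b\}$ has probability at most $2(1+\mathbb E\,r_a)/N$, and $\phi\le\Lambda+1$. By the upper bound already proved, it contributes at most $C(\Lambda+1)(\Lambda+N/\ell)/N\le C$.

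The event $K=j\notin\{a,b\}$ requires $d_j\ge2$, so $S_{j-1}\le S_j$. It also requires two different trees of $F_j$ to land in slots of $v_j$. Given $\pi$, its probability is at most
$$\frac{N-j}N\,\frac{d_j(d_j-1)}{S_j(S_j-1)}\le\frac{N-j}N\,\frac{d_j}{S_j}\,\frac\Delta{S_j}.$$
Positions with $S_j\le\Delta$ contribute at most $\ln2$ altogether. For the others we use $(\Delta/y)\phi(y)\le\min(1,\sqrt{\Delta/y})$. By (14), those with $j>\tau$ contribute at most $CN/\ell$. Those with $j\le\tau$ contribute at most
$$2\,\mathbb E\sum_{j\le\tau,\ d_j\ge2}(d_j-1)\,g(S_j),\qquad g(y)=\sqrt\Delta\,\max(y,\Delta)^{-3/2}.$$
The function $g$ is nonincreasing, with $g(y)\le1/y$ and $\int_0^\infty g=3$. At every step, upward or downward, $(d_j-1)g(S_j)\le\int_{S_{j-1}}^{S_j}g$. The sum over all $j\le\tau$ is therefore at most $3$, and leaving out the leaves raises it by at most $B$. By (15) this last contribution is also at most $CN/\ell$. The proof of (2) is complete.

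Finally, (7) and $\sigma^2\le\Delta\ell$ give
$$\tfrac12\Lambda-\ln24\le\ln\langle r\rangle_h\le\Lambda+\ln(4N/\ell).$$
Inserting these bounds into (2) proves (4).

## Scale-free trees and condensation

Let us see what the bounds say for large trees. Suppose first that $\Delta$ is fixed and that a positive fraction of the nodes have $\Delta$ daughters. Then (2) and (3) give
$$\langle r\rangle_c=\frac{2\Delta}{\Delta-1}\ln N+O(1).$$
The coefficient is the one known for weighted ensembles with bounded degrees [5]. For binary trees, where $d\in\{0,2\}$, it equals $4$. In this case $\bar e_k\le e^{-k^2/2N}$, so (5) and (7) show that $\langle r\rangle_h$ is of order $\sqrt N$. The constants $4$ in (2) and $8$ in (4) are thus attained.

Suppose next that the degree distribution converges to any law with unbounded support, and that $\Delta/N\to0$. Then $N/\ell$ is bounded, and so is $N/M_k$ for every fixed $k$. Letting $k$ grow slowly in (3), we find
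$$\langle r\rangle_c=(2+o(1))\ln\frac N\Delta . \tag{23}$$
By (21) and (22), $r_{ab}\ge2\Lambda-O(\sqrt\Lambda)$ in probability. Together with (23), this shows that $r_{ab}/\langle r\rangle_c\to1$ in probability. The two-point function therefore becomes narrow relative to its mean, as observed in examples in [1].

The limiting distribution does not enter (23); only the largest degree does. For a tail $q^{-\gamma}$ with $\gamma>2$ and the natural cut-off $\Delta=N^{1/(\gamma-1)+o(1)}$, we obtain
$$\langle r\rangle_c=\Big(2\,\frac{\gamma-2}{\gamma-1}+o(1)\Big)\ln N .$$
This is twice the distance from the root found in [2] for linear kernels, and it holds whatever the rest of the distribution looks like. For the Barabási–Albert distribution with $\Delta=N^{1/2+o(1)}$ and $\sigma^2=N^{1+o(1)}$, we get $\langle r\rangle_c\sim\ln N$, while (7) gives $\langle r\rangle_h=N^{1/2+o(1)}$. So the lower constants $2$ in (2) and (4) are attained as well.

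The bounds also apply to the ensembles of [1, 2] with weights $\prod_vw(q_v)$. Let the weights be fixed, with $w(1)>0$ and $w(k+1)>0$ for some $k\ge2$, and consider sizes $N$ which they allow. The total weight of a degree sequence is $\prod_v[w(d(v)+1)/d(v)!]$ times the sum of $W$ over its words. That sum lies between $(\ell/e)^{N-1}$ and $(4\ell)^{N-1}$.

If $\ell\le\delta N$ with $\delta\le1/4$, at least $N/2$ nodes have one daughter. Take $\lfloor N/2k\rfloor$ groups of $k$ such nodes, and replace each group by $k-1$ leaves and one node with $k$ daughters. This map on degree sequences is injective, and for large $N$ it produces at least $N/8$ leaves. Comparing weights gives $\mathbb P(\ell\le\delta N)\le(C_w\delta)^{N-1}$, where $C_w$ depends only on $w$. Hence $\mathbb E(N/\ell)$ is bounded, and averaging (2) yields
$$\langle r\rangle_c\le4\ln N+O(1).$$
The logarithmic bound proposed in [2] thus needs no assumption on the singularity of the generating function.

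Let us finally consider condensation. In any tree at most $\ell+1$ nodes lie at a given distance from a given node, because the paths through them extend to different endpoints. It follows that $\langle r\rangle\ge(N-1)/(2\ell+2)\ge N/(8\ell)$. Combined with (2), this determines the order of the average distance for every degree sequence:
$$C^{-1}\Big(\ln\frac\ell\Delta+\frac N\ell\Big)\le\langle r\rangle_c\le C\Big(\ln\frac\ell\Delta+\frac N\ell\Big). \tag{24}$$
In particular, $\langle r\rangle_c$ stays bounded if and only if some node has degree of order $N$. Comparison with (7) gives
$$C^{-1}\,\frac\Delta\ell\le\frac{\langle r\rangle_c}{\langle r\rangle_h}\le C\Big(1+\ln\frac\ell\Delta\Big)\sqrt{\frac\Delta\ell}\,.$$
Therefore $\langle r\rangle_c/\langle r\rangle_h\to0$ if and only if $\Delta/\ell\to0$. Causality shortens distances by an unbounded factor precisely when there is no singular node, meaning a node whose degree is comparable to the number of leaves.

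## Summary

We have compared causal and homogeneous trees with identical, arbitrary degrees. The depth of a random node is stochastically smaller in the causal ensemble at every size. The causal average distance is of order $\ln(\ell/\Delta)+N/\ell$. Up to an error of order $N/\ell$, it lies between two and eight times the logarithm of the homogeneous one, and both constants are optimal. For a limiting degree distribution with unbounded support and $\Delta=o(N)$, it is asymptotic to $2\ln(N/\Delta)$.

The two phenomena discussed in [1] turn out to be complementary: on trees, condensation is the only obstruction to the shrinking caused by causality. We have not determined the coefficient of $\Lambda$ in (2) for every irregular degree sequence, and the arguments do not cover graphs with loops.
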